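# Inducing supertranslations: Beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supertranslation induced on a horizon by an infalling body has so far been calculated at low orders in the mass of the body. We obtain it exactly. When a horizon emerges from a stationary region, the supertranslation is the logarithm of a redshift factor and obeys a first order equation that ties it to the memory. We solve this equation for a black hole of any allowed mass falling through a cosmological horizon, for its Rindler limit, and for a Schwarzschild black hole that absorbs an anisotropic shell. A supertranslation is induced in every case. For the falling body it is bounded and strictly monotonic, and on the body's own horizon it remains of order one however small the mass.

## I. Introduction

The symmetry group at null infinity contains an infinite dimensional subgroup of supertranslations [1]. Its physical meaning is clearest in a dynamical process. The preferred frames before and after a burst of radiation differ by a supertranslation, and that supertranslation determines the gravitational memory [2].

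Horizons admit supertranslations as well [3]. A stationary non-extremal horizon has a preferred foliation, on which the rotation one-form is divergence free [4]. Rahman and Wald [5] showed that the preferred foliations of two stationary eras differ by a supertranslation. They also defined a memory tensor from the relative displacement of the generators, and found no apparent relation between the two.

Explicit results have been perturbative or numerical. Ghosh [6] considered a body of mass $m$ falling freely across a Rindler horizon, and calculated the change in the divergence of the rotation one-form at orders $m$ and $m^2$. A linearised shock wave was treated in [7]. Cipriani, Donnay, Heissenberg and Herres [8] recently obtained the memory tensor for a probe plunging into a Schwarzschild black hole, at linear order. Du, Kong, Mao, Tian and Zhang [9] found nonlinear horizon memory in numerical evolutions. The point particle expressions of [6, 8] are singular at the point of impact. They also say nothing about the horizon of the body, if it has one.

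Some dynamical horizons, however, are known exactly. Emparan and Martínez [10] described an extreme mass ratio merger by a null hypersurface in the Schwarzschild spacetime. Gadioux and Wang [11] replaced the large black hole by a cosmological horizon, so that all cross sections are compact. These works study shapes, caustics and areas. Here we calculate the induced supertranslation on these horizons, and on the event horizon of a black hole of finite mass that absorbs a shell. To our knowledge these are the first exact results of this kind in four dimensions without spherical symmetry.

We do not integrate the evolution equation for the rotation one-form. We read off its early value from the surface where the horizon meets a past Killing horizon. This gives an exact relation between supertranslation and memory, eq. (5). Its main consequences are eqs. (14), (15), (17), (18) and (23).

## II. Inducing supertranslations

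### A. Action of supertranslations on a stationary horizon

Let $l$ be an affinely parametrised normal of a null hypersurface $\mathcal H$. On a cut with tangent vectors $e_A$ and second null normal $n$, with $g(l,n)=-1$, we write
$$
\nabla_A l=\omega_A\,l+K_A{}^Be_B,\qquad \omega_A=-g(n,\nabla_Al). \tag{1}
$$
We need the behaviour of $\omega$ under a rescaling of $l$, and under a tilt of the cut at a given point. The tilt $e_A\to e_A+T_Al$ sends $n$ to $n+T^Ae_A+\frac12T^2l$. Hence
$$
l\to e^hl:\ \ \omega\to\omega+dh,\qquad\quad e_A\to e_A+T_Al:\ \ \omega_A\to\omega_A-K_A{}^BT_B. \tag{2}
$$

On a non-extremal Killing horizon $K_{AB}=0$, and $V=e^{\kappa v}$ is affine if $v$ is a Killing parameter. A supertranslation $v\to v+\mathcal F$ multiplies $\partial_V$ by $e^{-\kappa\mathcal F}$. Choosing a foliation is therefore the same as choosing an affine normal. By (2), the condition $\mathrm{div}\,\omega=0$ fixes this normal up to a constant.

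Now let $\mathcal H$ be stationary at early and at late times. Let $l_-$ and $l_+$ be the preferred affine normals of the two eras, each extended along the generators. On the generators that are present in both eras,
$$
l_+=e^{\Phi}\,l_-,\qquad \mathcal F=\Phi/\kappa_+, \tag{3}
$$
where $\Phi$ is constant along each generator and $\kappa_+$ is the final surface gravity. This $\mathcal F$ is the induced supertranslation. It is defined up to a constant on each component of the early horizon.

If $l_+$ is used throughout, $\mathrm{div}\,\omega$ vanishes at late times and equals $\mathcal D^2\Phi$ at early times. So $\mathcal D^2\Phi$ is the quantity studied in [6].

The memory tensor is half the difference between the late and early metrics on the space of generators [5]. When both geometries are known, it is fixed by the *generator map*, which gives the early position of a generator in terms of its late position.

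### B. The integrated evolution equation

Suppose that $\mathcal H$, followed into the past, meets a non-extremal Killing horizon $\mathcal P$ in a cut $\mathcal B$. In our examples $\mathcal P$ is a past horizon of the region that is stationary before the infall.

Let $\lambda$ be an affine parameter on $\mathcal H$ that vanishes on $\mathcal B$, and put $\lambda=e^{\kappa v}$. The expansion and shear of $\partial_v$ are given by $\kappa\lambda K_{AB}$, which vanishes as $v\to-\infty$. The early era is thus stationary, and its metric and rotation one-form are those of $\mathcal B$. As in [6], $\mathcal B$ plays the role of the bifurcation surface.

Let $k=\partial_Y$ be the preferred future directed affine normal of $\mathcal P$, and let $x^A$ label its generators. Choose the origin of $Y$ so that the Killing generator of $\mathcal P$ is $\xi=-\kappa Yk$. The metric and the one-form $\omega[k]$ are the same on all cuts of $\mathcal P$, and $\nabla_Ak=\omega[k]_A\,k$.

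On $\mathcal B$ put $\nu=-g(l_+,k)>0$. Then $n=k/\nu$, and
$$
\omega[l_+]_A=-\frac1\nu\, g(k,\nabla_Al_+)=\partial_A\ln\nu-\omega[k]_A .
$$
The normal $l_+/\nu$ has rotation one-form $-\omega[k]$, which is divergence free. It is therefore $l_-$, and
$$
e^{\Phi}=-g(l_+,k)\big|_{\mathcal B}. \tag{4}
$$
The supertranslation is thus the logarithm of a redshift factor.

Write $\mathcal B$ as $Y=Y(x)$, and define $\mathcal E=-g(l_+,\xi)$ and $p_A=g(l_+,\partial_A)$. Since $l_+$ is orthogonal to $\partial_A+(\partial_AY)k$, we have $p_A=\nu\,\partial_AY$. We also have $\mathcal E=-\kappa\nu Y$. Differentiating the last relation along $\mathcal B$ gives
$$
\boxed{\ \mathcal E\,d\Phi=d\mathcal E+\kappa\,p_A\,dx^A\ } \tag{5}
$$
No approximation has been made. In all our examples $\mathcal E$ and $p_A$ follow from constants of geodesic motion. Equation (5) then determines the supertranslation from the generator map, which also determines the memory.

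### C. The source

Following [11], we take a black hole of mass $m$ in a de Sitter universe of radius $\ell$:
$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\psi^2+\sin^2\psi\,d\phi^2),\qquad f=1-\frac{2m}{r}-\frac{r^2}{\ell^2}. \tag{6}
$$
For $0<m<\ell/\sqrt{27}$ the function $f$ has roots $r_b<3m<r_c$, with surface gravities $\kappa_i=|1-3m/r_i|/r_i$. The upper limit on $m$ is where the two horizons have equal size.

An observer starts in the static region and ends at a point $o$ of future infinity, on the axis $\psi=0$. The observer's horizon $\mathcal H$ is the boundary of the past of $o$, and the black hole falls freely across it.

At early times $\mathcal H$ has two components. They are its intersections with the past cosmological horizon $\mathcal P_c$ and with the white hole horizon $\mathcal P_b$. Here $\mathcal P_c$ denotes the full null hypersurface, continued through its bifurcation sphere.

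Appendix A shows that $\mathcal H$ is stationary at late times, and that $l_+$ is the affine normal with $\dot r\to1$. A generator with energy $E$ and angular momentum $b$ obeys $\dot r^2=E^2-b^2f/r^2$. The normalisation requires $E^2+b^2/\ell^2=1$, so we put
$$
E=\cos\chi,\qquad b=\ell\sin\chi,\qquad \dot r^2=1-\frac{b^2}{r^2}\Big(1-\frac{2m}{r}\Big). \tag{7}
$$
The late metric is $\ell^2(d\chi^2+\sin^2\chi\,d\phi^2)$, and $\kappa_+=1/\ell$. The generator $\chi=0$ comes straight from the body.

Define $\chi_\gamma<\pi/2$ by $\ell\sin\chi_\gamma=\sqrt{27}\,m$. Followed into the past, a ray with $\chi<\chi_\gamma$ reaches $\mathcal P_b$, and a ray with $\chi>\chi_\gamma$ reaches $\mathcal P_c$. Let $\psi_b(\chi)$ and $\psi_c(\chi)$ be the total angles swept. These are the generator maps, and the memory tensor on each component is
$$
\Delta=\tfrac12\big[\ell^2(d\chi^2+\sin^2\chi\,d\phi^2)-r_i^2(d\psi_i^2+\sin^2\psi_i\,d\phi^2)\big]. \tag{8}
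$$
Since $\psi$ decreases towards the future, $p_Adx^A=-b\,d\psi$. With $\mathcal E=\cos\chi$, eq. (5) becomes
$$
\frac{d\Phi}{d\chi}=-\tan\chi\,\Big(1+\kappa_i\ell\,\frac{d\psi_i}{d\chi}\Big),\qquad i=b,c. \tag{9}
$$

### D. All orders in $m$

Consider the rays that reach $\mathcal P_c$. They stay in $r>3m$, where $\ddot r=(b^2/r^3)(1-3m/r)$ is positive. We can therefore put $\dot r=\cos\alpha$, with $\alpha$ increasing into the past from $\alpha=0$ at $o$.

A ray meets $\mathcal P_c$ when $\dot r=-E$, that is, at $\alpha=\pi-\chi$. For $E<0$ this is its first passage through $r_c$. For $E>0$ it is the second, the first being through the future horizon of the static region.

With $x=m/r$ and $\epsilon=m/b$, eq. (7) reads
$$
x\sqrt{1-2x}=\epsilon\sin\alpha .
$$
Let $x=X(y)$ be the inverse of $y=x\sqrt{1-2x}$ on $0\le x<1/3$, and let $G=X'$. Lagrange inversion shows that the coefficient of $y^n$ in $G$ is the coefficient of $x^n$ in $(1-2x)^{-(n+1)/2}$. Thus
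$$
G(y)=\sum_{n\ge0}a_ny^n,\qquad a_n=\frac{2^n}{n!}\,\frac{\Gamma\big(\frac{3n+1}2\big)}{\Gamma\big(\frac{n+1}2\big)}=1,\ 2,\ \tfrac{15}2,\ 32,\dots \tag{10}
$$
All the $a_n$ are positive, and the series converges for $|y|<1/\sqrt{27}$. Solving the cubic gives the closed form
$$
G=\frac{2}{\sqrt3}\,\frac{\sin\frac23(\pi-\gamma)}{\cos\gamma},\qquad \sin\gamma=\sqrt{27}\,y .
$$
We also have $G=y/[x(1-3x)]$, and $f(r_c)=0$ means that $X(m/\ell)=m/r_c$. Hence
$$
G(m/\ell)=\frac1{\kappa_c\ell}. \tag{11}
$$

Along a ray, $|d\psi|=b\,|dr|/(r^2|\dot r|)=G(\epsilon\sin\alpha)\,d\alpha$. Therefore
$$
\psi_c(\chi)=\int_0^{\pi-\chi}G(\epsilon\sin\alpha)\,d\alpha,\qquad \epsilon=\frac{m}{\ell\sin\chi}. \tag{12}
$$
As a check, extending the integral to $\alpha=\pi$ gives $\pi+4\epsilon+\frac{15\pi}{4}\epsilon^2+\frac{128}3\epsilon^3+\dots$, which is the known light bending series [15].

Differentiating (12) and using (11), we find
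$$
\frac{d\psi_c}{d\chi}=-\frac1{\kappa_c\ell}-\epsilon\cot\chi\int_0^{\pi-\chi}G'(\epsilon\sin\alpha)\sin\alpha\,d\alpha . \tag{13}
$$
This is negative for $\chi\le\pi/2$. For $\chi>\pi/2$ we have instead $\psi_c=\int_{r_c}^\infty b\,dr/(r^2\dot r)$. This increases with $b$, so it again decreases with $\chi$.

Thus $\psi_c$ falls strictly from $+\infty$ at $\chi_\gamma$ to $0$ at $\pi$. There is a unique $\chi_c>\chi_\gamma$ with $\psi_c(\chi_c)=\pi$. Appendix B shows that the early cosmological horizon consists exactly of the generators $\chi_c\le\chi\le\pi$.

We now insert (13) in (9). The first term cancels and the apparent pole at $\chi=\pi/2$ disappears, leaving
$$
\boxed{\ \frac{d\Phi}{d\chi}=\kappa_c\ell\,\epsilon\int_0^{\pi-\chi}G'(\epsilon\sin\alpha)\sin\alpha\,d\alpha=\kappa_c\ell\sum_{n\ge1}n\,a_n\Big(\frac{m}{\ell\sin\chi}\Big)^{n}\int_0^{\pi-\chi}\sin^n\alpha\,d\alpha\ } \tag{14}
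$$
For $\chi\ge\pi/2$ the argument $\epsilon\sin\alpha$ is at most $m/\ell$. For $\chi_c\le\chi<\pi/2$ it is at most $m/(\ell\sin\chi_c)$. Both bounds lie below $1/\sqrt{27}$, so the series converges uniformly on $[\chi_c,\pi]$. Every term is positive for $\chi<\pi$.

We conclude that *for every $0<m<\ell/\sqrt{27}$ the induced supertranslation is given by (14). It is bounded, and it increases strictly from the side of impact to the opposite pole.*

### E. The horizon of the body

For $\chi<\chi_\gamma$ there is no turning point. The generator map and eq. (9) give
$$
\psi_b=\int_{r_b}^\infty\frac{b\,dr}{r^2\dot r},\qquad 
\frac{d\Phi}{d\chi}=-\tan\chi-\kappa_b\ell^2\sin\chi\int_{r_b}^\infty\frac{dr}{r^2\dot r^3}, \tag{15}
$$
where we used $\partial_b(b/\dot r)=\dot r^{-3}$. The angle $\psi_b$ increases strictly from $0$ to $\infty$, and passes through $\pi$ at a unique $\chi_b<\chi_\gamma$.

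By Appendix B, the early horizon of the body consists of the generators $0\le\chi\le\chi_b$. *On this component $\Phi$ is bounded and strictly decreasing, for every allowed mass.* The generators with $\chi_b<\chi<\chi_c$ join $\mathcal H$ later, through the caustic.

### F. The Rindler horizon

The setting of [6, 10] is (6) with $\ell=\infty$, where $\mathcal H$ approaches a null plane at late times. Cut $\mathcal H$ by a slice of constant $t$. Let $\hat u$ be the unit normal of the slice, and $\hat s$ the unit normal of the cut within it.

The affine normal with $E=1$ is $(\hat u+\hat s)/N$, where $N=\sqrt{1-2m/r}$. The rotation one-form of $\hat u+\hat s$ is $g(\hat s,\nabla_A\hat u)$, which vanishes because the slice is static. By (2),
$$
\omega=-d\ln N \tag{16}
$$
on every such cut. This tends to zero at late times, so the normal with $E=1$ is $l_+$.

The bifurcation surface of the Rindler wedge, where $\mathcal H$ meets its time reverse, lies in a static slice. Taking it as the initial slice, we find
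$$
\Phi=-\tfrac12\ln\Big(1-\frac{2m}{r}\Big), \tag{17}
$$
with $r$ the radius at which the generator crosses that surface. This solves the problem of [6] to all orders in $m$.

For the generators that come from the horizon of the body we use (5) with $\mathcal E=1$ and $\kappa=1/4m$. Put $\beta=b/2m$, $\tau=2m/r$ and $W=\tau^2(1-\tau)$. Then
$$
d\Phi=-\tfrac12\beta\,d\psi_b,\qquad \psi_b=\int_0^1\frac{\beta\,d\tau}{\sqrt{1-\beta^2W}} .
$$
Integrating in $\beta$, with $\Phi(0)=0$, gives
$$
\Phi=-\frac12\int_0^1\Big(\frac1{\sqrt{1-\beta^2W}}-1\Big)\frac{d\tau}{W}=-\frac{\beta^2}4-\frac{\beta^4}{64}-\frac{\beta^6}{672}-\dots \tag{18}
$$
Every term of the series is negative.

Since $W\le4/27$, at $\beta=2$ we have $\psi_b\le2\sqrt{27/11}<\pi$. The horizon of the body therefore contains all generators with $\beta\le2$, and $\Phi$ varies across it by more than $1$.

The mass has dropped out of (18). In a head-on merger of extreme mass ratio, *the small black hole receives a supertranslation with $\kappa_+\mathcal F$ of order one*. A calculation that treats the body as a point source cannot see this.

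### G. A rotating body

Equation (5) does not require spherical symmetry. Take the Kerr–de Sitter metric in Boyer–Lindquist form [14], with $o$ at any point of future infinity. Appendix A applies unchanged, so $l_+$ again has $\dot r\to1$.

Let $r_H$ be the radius of either past horizon and $\Omega_H$ its angular velocity. Put $\Sigma_H=r_H^2+a^2\cos^2\theta$, and use Kruskal coordinates $U,V$ with the corotating angle $\phi_*=\phi-\Omega_Ht$. On the bifurcation surface $g_{UV}$ is a constant times $\Sigma_H$. The normals $\Sigma_H^{-1/2}\partial_U$ and $\Sigma_H^{-1/2}\partial_V$ thus have constant inner product, and hence opposite rotation one-forms.

The reflection $(t,\phi)\to(-t,-\phi)$ exchanges these normals up to sign, so $\omega_\theta=0$. By axisymmetry $\omega$ is then divergence free, as in the reflection foliation of [5]. Hence $Y=\Sigma_H^{1/2}U$, and (5) becomes
$$
(E-\Omega_HL)\;d\Big(\Phi+\tfrac12\ln\Sigma_H\Big)=d(E-\Omega_HL)+\kappa\,(p_\theta\,d\theta+L\,d\phi_*). \tag{19}
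$$
Here $L=p_\phi$, and $p_\theta$ is fixed by Carter's constant. The generator map $(\theta,\phi_*)$ follows from Carter's quadratures. Equation (19) is exact in the mass and the spin, and holds on the smooth part of $\mathcal B$. We make no claim about monotonicity in this case.

### H. A black hole of finite mass

Finally we treat an asymptotically flat event horizon. A Schwarzschild black hole of mass $M_-$ absorbs a null shell. It becomes a Schwarzschild black hole of mass $M_+$, recoiling with rapidity $\eta$. We set $2M_+=1$ and $\zeta=M_-/M_+$.

Use ingoing coordinates $(v,r,\vartheta,\phi)$ before the shell and $(v_+,r_+,\chi,\phi)$ after it. We identify the cones $v=0$ and $v_+=0$ by
$$
r=w\,r_+,\qquad \cos\vartheta=\frac{\sinh\eta+\cosh\eta\cos\chi}{w},\qquad w=\cosh\eta+\sinh\eta\cos\chi . \tag{20}
$$
This is a time reversed, impulsive form of Kinnersley's photon rocket [12]. Appendix C shows that the shell is null dust, with surface density $(M_+-M_-/w^3)/4\pi r_+^2$. We assume $\eta>0$ and $\zeta\le e^{-3\eta}$, the latter being the condition for non-negative density.

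After the shell the event horizon is $r_+=1$, and $l_+=\partial_{v_+}$ at $v_+=0$. In the earlier coordinates this cut is $r=w$, and $l_+$ is fixed there by three conditions:

- $g(l_+,\partial_{r_+})=1$ gives $\dot v=1/w$.
- Orthogonality to the cut gives $p_\vartheta=L=\sinh\eta\sin\chi$.
- The null condition gives $\dot r=(f-L^2)/2w$, where now $f=1-\zeta/r$.

The conserved energy is then
$$
E=\frac{f(w)+L^2}{2w}=\cosh\eta-\frac w2-\frac{\zeta}{2w^2}. \tag{21}
$$
A generator that reaches the white hole horizon $r=\zeta$ has $\dot r=\sqrt{E^2-L^2f/r^2}>0$ all the way (Appendix B). It arrives at the angle
$$
\theta(\chi)=\vartheta-\int_\zeta^w\frac{L\,dr}{r^2\dot r}. \tag{22}
$$

On that horizon $\kappa=1/2\zeta$ and $Y=-e^{-\kappa u}$, where $u$ is retarded time. At the shell, $e^{-\kappa u}=(w/\zeta-1)e^{w/\zeta}$. Along the generator, $\dot u=(E-\dot r)/f=L^2/[r^2(E+\dot r)]$. Equation (4) reads $e^\Phi=E/(\kappa|Y|)$, so up to a constant
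$$
\boxed{\ \Phi=\ln\frac{E}{w-\zeta}-\frac w\zeta-\frac{1}{2\zeta}\int_\zeta^w\frac{L^2\,dr}{r^2\,\dot r\,(E+\dot r)}\ } \tag{23}
$$

To see that this is never constant, we use (5) and (21):
$$
E\,\frac{d\Phi}{d\chi}=\frac L2\Big(1-\frac{2\zeta}{w^3}+\frac1\zeta\frac{d\theta}{d\chi}\Big). \tag{24}
$$
At $\chi=\pi$, eq. (22) gives $d\theta/d\chi=e^\eta+(1-e^{-2\eta})/\zeta>1$. Since $\zeta\le w^3$ and $\zeta<1$, the bracket in (24) is positive near this pole. The generators near this pole always belong to the early horizon (Appendix B). Thus *every such shell with non-zero recoil induces a supertranslation.*

For fixed $\zeta$ and small enough $\eta$ there are no caustics, and both poles belong to the early horizon. There $L=0$ and $E=(w-\zeta)/2w^2$, so (23) gives the exact amplitude
$$
\Phi(\pi)-\Phi(0)=4\eta+2\,\frac{M_+}{M_-}\sinh\eta . \tag{25}
$$

## III. Comment on approximations

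Let $\mu=m/\ell$, and let $\theta=\pi-\psi_c$ be the early angle measured from the side of impact. By (11), $\kappa_c\ell=1-2\mu+O(\mu^2)$. At fixed $\chi$, with $\Phi(\pi)=0$, eqs. (12) and (14) give
$$
\chi-\theta=2\mu\cot\frac\chi2+O(\mu^2),
$$
$$
\Phi=4\mu\ln\sin\frac\chi2-\mu^2\Big[8\ln\sin\frac\chi2+\frac{15}2\big(1+(\pi-\chi)\cot\chi\big)\Big]+O(\mu^3). \tag{26}
$$

The linear displacement is $2m\cot(\chi/2)/(\kappa r_H^2)$, where $r_H$ is the horizon radius. With the Schwarzschild value $\kappa r_H^2=M$, and the energy of the probe in place of $m$, the same expression is the electric memory of [8].

At this order $\chi-\theta=d\Phi/d\chi$, so the displacement is the gradient of the supertranslation. That simple relation fails for a finite change of mass. For the shell, at first order in $\eta$,
$$
\chi-\theta=\Big(1+\frac2\zeta\Big)\eta\sin\chi,\qquad \frac{d\Phi}{d\chi}=\Big(2+\frac1\zeta\Big)\eta\sin\chi,
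$$
and these agree only as $\zeta\to1$. The exact relation is (5).

The terms of (26) diverge as $\chi\to0$, but the generators with small $\chi$ do not belong to the early cosmological horizon. For $\chi\ge\sqrt\mu$ the terms with $n\ge2$ in (12) and (14) sum to $O(\mu^2/\chi^2)$. The condition $\psi_c=\pi$ then gives $\chi_c=2\sqrt\mu+O(\mu)$. Integrating (14), we find
$$
\Phi(\pi)-\Phi(\chi_c)=2\mu\ln\frac1\mu+O(\mu^{3/2}). \tag{27}
$$
The amplitude is finite and not analytic in the mass. No region has to be excised.

We now compare with [6], where $s$ is the affine parameter, $X^A=(X,Y)$ are transverse coordinates, $\rho^2=X^2+Y^2$, and the body sits at $z_0$. At linear order (16) gives $\omega_A=-mX_A/r^3$ with $r^2=\rho^2+(s-z_0)^2$. This agrees with eq. (15) of [6]. Its divergence is
$$
\mathrm{div}\,\omega=\frac{m\,[\rho^2-2(s-z_0)^2]}{r^5}. \tag{28}
$$
Equation (16) of [6] is proportional to $X^2-Y^2$, which axisymmetry forbids. It should be replaced by (28).

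At quadratic order the choice of initial slice matters, because $K_{AB}\ne0$ there. For $\rho\ll z_0$, the slice $s=0$ used in [6] is $t\simeq4m\ln\rho+\text{const}$, and on it $K_{\rho\rho}\simeq-4m/\rho^2$. By (2) the tilt adds $16m^2/\rho^3$ to $\omega_\rho$, and hence $-32m^2/\rho^4$ to its divergence. This reproduces the leading small $\rho$ term of the quadratic result, eq. (28) of [6]. That term therefore comes from the choice of slice. In (14), (15) and (23) there is no such freedom, since $\mathcal P$ fixes $\mathcal B$.

## IV. Conclusion

A freely falling body induces a supertranslation at every mass allowed by the Schwarzschild–de Sitter family, up to horizons of equal size. We have found it explicitly on both components of the early horizon, and shown that it is bounded and strictly monotonic. The singularity of the perturbative expressions is absent from the exact answer. We have also obtained the exact supertranslation of an asymptotically flat black hole that absorbs a finite amount of energy and momentum.

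In all these cases, and for a rotating body, eq. (5) determines the supertranslation from the map that defines the memory. This does not contradict [5]. The equation involves the momenta of the generators, and it closes here because those momenta are known functions of the generator labels.

We have not solved the plunge of a body into an asymptotically flat black hole at finite mass ratio. Equation (4) still holds there whenever the horizon emerges from a past Killing horizon. Evaluating it requires the parallel transport of $l_+$ through the radiating region, which will probably have to be done numerically.

## Appendix A: The late time era

Let $\hat g=\Omega^2g$ with $\Omega=\ell/r$. This metric is smooth at future infinity, where $\hat g^{-1}(d\Omega,d\Omega)=-1/\ell^2$. Near $o$ the horizon is the past light cone of a regular point of $\hat g$.

Let $\hat l$ be its $\hat g$-affine normal, with unit frequency at $o$ relative to the normal of infinity. Let $\sigma$ be the affine distance to $o$. Then $l=\Omega^2\hat l$ is affine for $g$, and $l(r)\to1$.

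In normal coordinates at $o$, the cuts of constant $\sigma$ have
$$
\hat q=\sigma^2q_0+O(\sigma^4),\qquad \hat\omega=O(\sigma^2),\qquad \Omega=\sigma/\ell+O(\sigma^2),
$$
where $q_0$ is the unit metric on the sphere of directions. The conformal transformation of the connection gives $\omega=\hat\omega+d\ln\Omega$. Therefore
$$
q=\ell^2q_0+O(\sigma),\qquad K_{AB}=O(\sigma^2),\qquad \omega=O(\sigma).
$$
The physical affine parameter grows as $\lambda\simeq\ell^2/\sigma$, so $\lambda K_{AB}\to0$. The horizon becomes stationary with $\omega=0$, and $l=l_+$.

For (6), the metric of infinity is $dt^2+\ell^2(d\psi^2+\sin^2\psi\,d\phi^2)$. The orthonormal components of $\hat l$ along it are $E$ and $b/\ell$, up to sign. So $\chi$ is the polar angle of $q_0$.

## Appendix B: The generators of the early horizon

We use two standard properties of the boundary of a past set [16]. Each of its points lies on a generator that stays in the boundary towards the future, and generators meet only at past endpoints. A non-radial ray meets its rotated copies on the axis, so no generator crosses the axis.

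*The falling body.* Each generator of $\mathcal P_c$ begins in the past of $o$ and ends outside it, so it meets $\mathcal H$. The meeting point lies on a generator of $\mathcal H$ that has swept an angle of at most $\pi$, equal to the polar angle of that point.

The function $\psi_c$ maps $[\chi_c,\pi]$ one to one onto $[0,\pi]$. Every ray in this range must therefore occur, and so lies in $\mathcal H$ all the way back to $\mathcal P_c$. Rays with $\chi_\gamma<\chi<\chi_c$ cross the axis first. The same argument applies to $\mathcal P_b$ and $[0,\chi_b]$, also for $\ell=\infty$.

In particular these generators do not cross one another before reaching the axis. In [11] this was observed but not proved.

*The shell.* We first show that a generator reaching $r=\zeta$ has no turning point. Suppose $\dot r>0$ at the shell. A turning point in the past is then a minimum of $r$ outside the photon sphere, and the ray escapes to infinity.

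Suppose instead that $\dot r\le0$ at the shell. Then $\sinh^2\eta\ge f(w)\ge1-e^{-2\eta}$, so $e^{2\eta}\ge5$. Hence $w\ge\zeta e^{2\eta}\ge5\zeta$, which is outside the photon sphere $r=3\zeta/2$. The ray again escapes.

As before, every generator of the white hole horizon meets $\mathcal H$, on a ray that has not crossed the axis. By (22), $\theta\le\vartheta$. Points near $\theta=\pi$ must therefore lie on rays near $\chi=\pi$, where (22) is invertible. So all rays near $\chi=\pi$ belong to the early horizon.

For $\eta=0$ we have $\theta=\chi$ and $\dot r=(1-\zeta)/2>0$. By smooth dependence on $\eta$, the map (22) is a diffeomorphism of $[0,\pi]$ for small $\eta$. Every ray then belongs to the early horizon.

## Appendix C: The junction conditions

Equation (20) gives $d\vartheta=d\chi/w$ and $\sin\vartheta=\sin\chi/w$, so the metrics induced on the cone agree. The pressure, current and density of a null shell are given by three jumps: those of the inaffinity of its normal, of the rotation one-form of that normal, and of the transverse expansion [13].

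The vector $\partial_{r_+}=w\,\partial_r$ is affine on both sides, so the pressure vanishes.

On any cut, $\nabla_A\partial_r=(e_A-(\partial_Ar)\,\partial_r)/r$. The rotation one-form of $\partial_r$ is thus $-d\ln r$. By (2), that of $\partial_{r_+}$ is $-d\ln r_+$ on both sides, so the current vanishes.

For a cut of Gaussian curvature $\mathcal G$, the Gauss equation gives the expansion $r(\mathcal G-2M/r^3)$ for the outgoing normal with $g(l,\partial_r)=1$. With the common normalisation $g(l,\partial_{r_+})=1$, the expansions before and after the shell are
$$
r_+\Big(\mathcal G-\frac{2M_-}{w^3r_+^3}\Big),\qquad r_+\Big(\mathcal G-\frac{2M_+}{r_+^3}\Big).
$$
Their difference is $8\pi$ times the density quoted in Section II H.

## Appendix D: Notations and conventions

The signature is $(-,+,+,+)$, and Newton's constant and the speed of light are set to one. The metric on a cut is $q_{AB}$ and its covariant derivative is $\mathcal D$. Our $K_{AB}=\frac12\mathcal L_lq_{AB}$ has the opposite sign to $K^{(l)}_{AB}$ of [6]. A dot denotes the derivative along $l_+$.
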